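\documentclass[a4paper,reqno,11pt]{amsart}
\usepackage{amsmath,amsthm,amssymb,enumerate}
\usepackage[hidelinks]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\renewcommand{\P}{\mathbb P}
\newcommand{\e}{\varepsilon}
\newcommand{\ud}{\mathrm d}
\newcommand{\be}{\mathbf e}
\newcommand{\one}{\mathbf 1}
\newcommand{\Vol}{\operatorname{Vol}}

\begin{document}

\title[Persistence exponents after a quench]{Persistence exponents for linear
stochastic interface equations after a temperature quench}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $h$ be the $\R^d$-valued solution of the interface equation
\[
\partial_t h(t,x)=-(-\Delta)^{\alpha/2}h(t,x)+\dot W(t,x),\qquad t>0,\ x\in\R,
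\]
where $\alpha>1$, $\dot W$ is space-time white noise, and the initial profile is
in equilibrium at temperature $T\ge0$. Put $H=(\alpha-1)/(2\alpha)$ and assume
$Hd<1$. We prove that a tagged point avoids a point target up to time $t$ with
probability $t^{-\theta_d(T)+o(1)}$, where $\theta_d$ is continuous. For $d=1$,
the exponent is strictly decreasing in $T$ and has a positive limit. For $d\ge2$,
it is asymptotic to an identified constant times $T^{-(d-1)/(2-2H)}$. This
establishes the dependence on the initial temperature predicted by Levernier,
Mendes, B\'enichou, Voituriez and Gu\'erin.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

This paper concerns the system of linear stochastic interface equations
\begin{equation}\label{e:spde}
\begin{cases}
\partial_t h(t,x)=-(-\Delta)^{\alpha/2}h(t,x)+\dot W(t,x),& t>0,\ x\in\R,\\
h(0,\cdot)=\sqrt T\,h_0,
\end{cases}
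\end{equation}
where $\alpha>1$, $T\ge0$, and $h$ takes values in $\R^d$.

The coordinates of $\dot W$ are independent space-time white noises. The profile
$h_0$ is independent of $\dot W$ and is in equilibrium: its coordinates are
independent generalized Gaussian fields with spectral density
$(4\pi)^{-1}|\xi|^{-\alpha}$. Thus the interface is prepared at temperature $T$
and then evolves at temperature $1$. The case $\alpha=2$ is the
Edwards--Wilkinson interface or Rouse polymer, and $\alpha=4$ is the
Mullins--Herring interface.

We follow the tagged point $X_T(t)=c_\alpha\,(h(t,0)-h(0,0))$. Its coordinates are
independent centered Gaussian processes with covariance
\[
\frac{c_\alpha^2}{4\pi}\int_\R\Big[e^{-|t-s||\xi|^\alpha}-e^{-(t+s)|\xi|^\alpha}
+T\big(1-e^{-t|\xi|^\alpha}\big)\big(1-e^{-s|\xi|^\alpha}\big)\Big]
\frac{\ud\xi}{|\xi|^{\alpha}}.
\]
For a suitable constant $c_\alpha$, this equals
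\begin{equation}\label{e:cov}
\tfrac12\Big[T\big(t^{2H}+s^{2H}\big)+(1-T)(t+s)^{2H}-|t-s|^{2H}\Big],
\qquad H=\frac{\alpha-1}{2\alpha}\in\big(0,\tfrac12\big).
\end{equation}
From now on \eqref{e:cov} is the definition of $X_T$. In particular, $X_1$ is a
fractional Brownian motion (fBm, for short). Given a target $x_0\in\R^d\setminus\{0\}$,
we study the survival probability
\begin{equation}\label{e:S}
S_T(t)=\P\{X_T(s)\ne x_0\text{ for all }0\le s\le t\}.
\end{equation}
We assume $Hd<1$ throughout. Otherwise the target is never hit
(Remark~\ref{r:exist}).

Persistence of non-Markovian processes is surveyed in \cite{AS,BMS}. For $d=1$,
Krug \emph{et al.} \cite{Krug} introduced two exponents for \eqref{e:spde}, one
for the flat profile ($T=0$) and one for the stationary profile ($T=1$). The
second equals $1-H$, as Molchan \cite{Molchan} proved. The first is at least as
large, and the simulations and expansions in \cite{Krug} indicate that it is
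strictly larger. Levernier \emph{et al.} \cite{Lev} considered the whole family
\eqref{e:cov}, also in dimensions $d\ge2$. From a non-rigorous theory and from
simulations, they predicted that $S_T(t)$ decays like a power of $t$ whose
exponent varies with $T$. In this sense the initial temperature is never
forgotten; see also the review \cite{Review}.

Existing rigorous methods cover only part of this prediction. For $d=1$, Slepian's
inequality gives the existence of the exponent and its weak monotonicity in $T$,
and continuity theorems are available \cite{DM,FFM}. These results do not separate
two exponents. For $d\ge2$, avoiding a point is neither a monotone nor a convex
constraint, and we know of no earlier proof that the exponent exists when $T\ne1$.

We prove that $S_T(t)=t^{-\theta_d(T)+o(1)}$ with a continuous exponent
$\theta_d$ (Theorem~\ref{t:exist}), and that this exponent takes a continuum of
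values in every dimension. For $d=1$ it is strictly decreasing and has a positive
limit as $T\to\infty$ (Theorem~\ref{t:mono}). In particular, the two exponents of
\cite{Krug} differ for every $\alpha>1$. For $d\ge2$ the exponent tends to zero,
and
\[
\theta_d(T)\sim K_{H,d}\,T^{-\frac{d-1}{2-2H}}\qquad\text{as }T\to\infty,
\]
with a constant that we identify (Theorem~\ref{t:high}).

The proofs rest on the fact that a change of $T$ adds or removes an independent
smooth Gaussian process. This splitting goes back to Mueller and Tribe \cite{MT}
and Lei and Nualart \cite{LN}. Guo \emph{et al.} \cite{GSWX} use such a splitting,
with the Gaussian correlation inequality, to transfer small ball estimates from a
field with stationary increments to the solution of an SPDE. That inequality does
not apply to our events. Instead, we treat the smooth term as a random
Cameron--Martin shift, starting from the inequality for deterministic shifts used
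by Aurzada and Dereich \cite{AD}. The resulting comparison holds for arbitrary
events and reduces the problem to finitely dependent processes.

Section~\ref{s:exist} proves the existence of the exponent. Section~\ref{s:mono}
treats strict monotonicity for $d=1$, and Section~\ref{s:high} treats high
temperatures for $d\ge2$. Appendix~\ref{s:app} states the standard tools that we
use.

\smallskip
We use the following notation. Positive constants $c,C$ may change from line to
line, and $\Vol$ is Lebesgue measure on $\R^d$. The image of an interval $[s,t]$
under a path $X$ is $X[s,t]$. A \emph{stationary process} is a continuous
centered stationary Gaussian process in $\R^d$ with i.i.d.\ coordinates. Its
covariance $A$ and spectral density $f$ are those of one coordinate, so that
$A(s)=\int e^{i\omega s}f(\omega)\,\ud\omega$, and $\bar A=A/A(0)$. Finally, we put
\[
w(\omega)=\frac1{1+\omega^2},\qquad
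\|\phi\|_{1,I}^2=\int_I\big(|\phi|^2+|\phi'|^2\big),\qquad
\Lambda(\mathsf A)=\sqrt{-2\log\P(\mathsf A)}
\]
for a function $\phi$ on an interval $I$ and an event $\mathsf A$.

\section{Existence of the persistence exponent}\label{s:exist}

\subsection{Decomposition of the tagged point}

Let $Y$ be a centered Gaussian process, independent of $X_0$, whose coordinates
are independent with covariance $\frac12[t^{2H}+s^{2H}-(t+s)^{2H}]$. By
\eqref{e:cov}, $X_T$ has the law of $X_0+\sqrt T\,Y$. By self-similarity,
\[
Z_T(s)=e^{-Hs}X_T(e^s)\quad\text{and}\quad Z_\infty(s)=e^{-Hs}Y(e^s)
\]
are stationary processes. Their covariances satisfy $A_T=A_0+TA_\infty$, where,
with $y=e^{-|s|}$,
\begin{equation}\label{e:A}
A_0(s)=\frac{(1+y)^{2H}-(1-y)^{2H}}{2y^H},\qquad
A_\infty(s)=\frac{1+y^{2H}-(1+y)^{2H}}{2y^H}.
\end{equation}
Denote the spectral densities by $f_T$ and $f_\infty$, and set
\begin{equation}\label{e:ab}
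\kappa=\frac{H(1-H)}{\pi},\qquad a^2=1-2^{2H-1},\qquad b^2=H\big(2^{2H-2}-H\big).
\end{equation}

\begin{lemma}\label{l:cov}
The following hold for all $T\in[0,\infty)$, with constants independent of $T$.
\begin{enumerate}[(1)]
\item $f_T\ge2\kappa w$.
\item $A_\infty$ is smooth, $A_\infty(0)=a^2$ and $A_\infty''(0)=-b^2<0$. Every
derivative of $A_0$ and of $A_\infty$, including order zero, is $O(e^{-H|s|})$ on
$\{|s|\ge1\}$.
\item $0<\bar A_0(s)<e^{-(1-H)|s|}<\bar A_\infty(s)<1$ for $s\ne0$.
\item $1-\bar A_T(s)\asymp s^2+(1+T)^{-1}|s|^{2H}$ for $|s|\le1$, and
$1-\bar A_T(s)\ge c$ for $|s|\ge1$.
\end{enumerate}
\end{lemma}

\begin{proof}
The binomial series gives
\begin{equation}\label{e:series}
A_0(s)=\sum_{k\text{ odd}}\binom{2H}{k}e^{-(k-H)|s|}.
\end{equation}
All coefficients are positive because $0<2H<1$, and every term is a covariance.
The first term has spectral density
$2H(1-H)/[\pi((1-H)^2+\omega^2)]\ge2\kappa w$. This proves (1).

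We have $A_\infty(s)=\cosh(Hs)-\frac12(2\cosh(s/2))^{2H}$, which gives smoothness
and the values at zero. Also $4^{H-1}>H$ for $H<1/2$, so $b^2>0$. The decay in (2)
follows by expanding \eqref{e:A} in powers of $y$.

On $[0,1]$, the numerator of $A_0$ in \eqref{e:A} is a strictly convex function of
$y$, and the numerator of $A_\infty$ is strictly concave. Both vanish at $y=0$.
Comparing them with their chords gives $\bar A_0<y^{1-H}<\bar A_\infty$.
Moreover, $\bar A_\infty(s)=1$ for some $s\ne0$ would make $A_\infty$ periodic,
contrary to (2). This proves (3).

On $[-1,1]$ we have $A_0(0)-A_0(s)\asymp|s|^{2H}$ and
$A_\infty(0)-A_\infty(s)\asymp s^2$. Since $A_T(0)\asymp1+T$, the first part of
(4) follows. The second follows from $\bar A_T\le\bar A_\infty$, (2) and (3).
\end{proof}

For $L>0$, write
\[
p(L)=\P\{0\notin Z_T[0,L]\},\qquad q(L)=1-p(L).
\]

\begin{lemma}\label{l:hit}
There is $c>0$ such that, for every $T\ge0$,
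\[
q(1)\ge c\bigg(\int_0^1\Big(s^2+\frac{s^{2H}}{1+T}\Big)^{-d/2}\ud s\bigg)^{-1}>0.
\]
\end{lemma}

\begin{proof}
Let $\bar Z=Z_T/\sqrt{A_T(0)}$ and
$N_\e=\e^{-d}\int_0^1\one\{|\bar Z(s)|\le\e\}\,\ud s$ for $0<\e<1$. Then
$\E N_\e\ge c$. Bounding the density of $(\bar Z(s),\bar Z(t))$ gives
$\E N_\e^2\le C\int_0^1(1-\bar A_T(s))^{-d/2}\ud s$, which is finite because
$Hd<1$. Now use $\P\{N_\e>0\}\ge(\E N_\e)^2/\E N_\e^2$ and
Lemma~\ref{l:cov}(4), and let $\e\to0$.
\end{proof}

\subsection{Comparison under smooth perturbations}

Let $Z$ be a stationary process with spectral density $f\ge\kappa w$, and let
$\|\cdot\|_{Z,I}$ be its Cameron--Martin norm on an interval $I$. On the whole
line, the square of this norm is $(2\pi)^{-2}\int|\hat\phi|^2/f$. Extending
$\phi$ from $I$ to $\R$, we obtain
\begin{equation}\label{e:CMnorm}
\|\phi\|_{Z,I}\le C\|\phi\|_{1,I}\qquad\text{whenever }|I|\ge1,
\end{equation}
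where $C$ depends only on $\kappa$. The next lemma requires no monotonicity or
convexity of the event.

\begin{lemma}\label{l:comp}
There are $C,\eta_0>0$, depending only on $\kappa$ and $d$, with the following
property. Let $Z,\tilde Z$ be stationary processes whose spectral densities
satisfy
\[
f,\tilde f\ge\kappa w,\qquad|f-\tilde f|\le\eta w^2,\qquad\eta\le\eta_0.
\]
Let $I$ be a compact interval with $|I|\ge1$, and let $F\subset C(I;\R^d)$ be a
Borel set with $\P\{Z\in F\}>0$. Then
\[
\big|\Lambda(Z\in F)-\Lambda(\tilde Z\in F)\big|
\le C\sqrt\eta\,\Big(\sqrt{|I|}+\Lambda(Z\in F)\Big)+C.
\]
\end{lemma}

\begin{proof}
\emph{Step 1:} Let $\xi$ be a stationary process, independent of $Z$, with
spectral density at most $2\eta w^2$. Then $\E\|\xi\|_{1,I}^2\le C\eta|I|$. The
spectral densities of $\xi$ and $\xi'$ are bounded by $2\eta$, so every linear
functional of norm one for $\|\cdot\|_{1,I}$ has variance at most $C\eta$. By
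\eqref{e:CMnorm} and Lemma~\ref{l:conc},
\[
\P\Big\{\|\xi\|_{Z,I}>C\sqrt\eta\,\big(\sqrt{|I|}+u\big)\Big\}\le e^{-u^2/2},
\qquad u>0.
\]
Put $\lambda=\Lambda(Z\in F)$, take $u=\lambda+2$, and let
$m=C\sqrt\eta\,(\sqrt{|I|}+u)$. The last probability is then at most
$\frac12e^{-\lambda^2/2}$. Conditioning on $\xi$ and applying
Lemma~\ref{l:CM}(1), we find
\[
\tfrac12e^{-(\lambda+m)^2/2}\le\P\{Z+\xi\in F\}\le2e^{-(\lambda-m)_+^2/2}.
\]
Hence $|\Lambda(Z+\xi\in F)-\lambda|\le m+2$. Also, $Z+\xi$ and $Z$ have the same
null sets on $I$, since $\xi$ is almost surely a Cameron--Martin shift.

\emph{Step 2:} The density $f+\eta w^2$ exceeds each of $f$ and $\tilde f$ by a
function between $0$ and $2\eta w^2$. Thus Step 1 compares both $Z$ and
$\tilde Z$ with the same process. It follows that
$\tilde\lambda=\Lambda(\tilde Z\in F)$ is finite and that
\[
|\lambda-\tilde\lambda|\le C\sqrt\eta\,\big(\sqrt{|I|}+\lambda+\tilde\lambda\big)+4.
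\]
For small $\eta_0$, the term containing $\tilde\lambda$ on the right can be
absorbed, because $\tilde\lambda\le\lambda+|\lambda-\tilde\lambda|$.
\end{proof}

We may assume $\eta_0\le\kappa$. Fix an even function $\chi\in C_c^\infty(-1,1)$
with $0\le\chi\le1$ and $\chi=1$ on $[-\frac12,\frac12]$. For $R\ge2$, let
\[
A_T^R(s)=A_T(s)\chi(s/R).
\]
By Lemma~\ref{l:cov}(2), the function $A_T-A_T^R$ and its fourth derivative have
$L^1$ norm at most $C(1+T)e^{-HR/2}$. The corresponding Fourier transforms
therefore satisfy
\begin{equation}\label{e:eta}
|f_T-f_T^R|\le\eta w^2,\qquad\eta=\eta(T,R):=C(1+T)e^{-HR/2}.
\end{equation}
We always take $R$ so large that $\eta\le\eta_0$. Then $f_T^R\ge\kappa w$, so
$A_T^R$ is the covariance of a stationary process $Z_T^R$. This process has the
law of $Z_T$ on intervals of length at most $R/2$. Its restrictions to two sets
at distance at least $R$ are independent. Define $p^R(L)$ and $q^R(L)$ for
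$Z_T^R$ as $p(L)$ and $q(L)$ were defined for $Z_T$.

\subsection{The exponent}

We first consider returns to the origin.

\begin{proposition}\label{p:theta}
The limits
\[
\theta_d(T)=-\lim_{L\to\infty}\frac{\log p(L)}{L},\qquad
\theta^R=-\lim_{L\to\infty}\frac{\log p^R(L)}{L}
\]
exist, and they satisfy
\begin{gather}
\theta^R\ge\frac{q^R(L)}{L+R}\quad\text{for all }L>0,\label{e:sup}\\
\Big|\sqrt{\theta_d(T)}-\sqrt{\theta^R}\Big|
\le C\sqrt{\eta(T,R)}\,\big(1+\sqrt{\theta^R}\big),\label{e:approx}
\end{gather}
with $C$ independent of $T$ and $R$. Moreover, $\theta^R\to\theta_d(T)$ as
$R\to\infty$, and $\theta_d$ is a continuous function from $[0,\infty)$ to
$(0,\infty)$.
\end{proposition}

\begin{proof}
Independence gives $p^R(n(L+R))\le p^R(L)^n$. Since $p^R$ is nonincreasing, the
limit $\theta^R$ exists and equals $\sup_L[-\log p^R(L)]/(L+R)$. This implies
\eqref{e:sup}. Since $A_T^R\ge0$, Lemma~\ref{l:slep} applied to the first
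coordinate gives $p^R(L)\ge p_*^{L+1}$. Here $p_*>0$ is the probability that the
first coordinate of $Z_T$ is positive on $[0,1]$. Thus $\theta^R$ is bounded in
$R$ for fixed $T$.

By Lemma~\ref{l:comp} and \eqref{e:eta}, every limit point of
$\sqrt{-L^{-1}\log p(L)}$ lies within $C\sqrt\eta\,(1+\sqrt{\theta^R})$ of
$\sqrt{\theta^R}$. Letting $R\to\infty$ shows that $\theta_d(T)$ exists, is
finite, satisfies \eqref{e:approx}, and is the limit of $\theta^R$.

By \eqref{e:sup} and Lemma~\ref{l:hit}, $\theta^R\ge q(1)/(1+R)$ with $q(1)>0$.
Since $\eta$ decays exponentially in $R$, \eqref{e:approx} with large $R$ gives
$\theta_d(T)>0$.

Finally, $|f_T-f_{T'}|=|T-T'|f_\infty\le C|T-T'|w^2$ by Lemma~\ref{l:cov}(2). For
$T'$ close to $T$, Lemma~\ref{l:comp} therefore gives
\[
\Big|\sqrt{\theta_d(T)}-\sqrt{\theta_d(T')}\Big|
\le C\sqrt{|T-T'|}\,\Big(1+\sqrt{\theta_d(T)}\Big).\qedhere
\]
\end{proof}

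The same exponent governs a target away from the starting point.

\begin{proposition}\label{p:target}
For every $x_0\ne0$, we have $S_T(t)=t^{-\theta_d(T)+o(1)}$ as $t\to\infty$.
\end{proposition}

\begin{proof}
Put $L=\log t$. Survival means that $Z_T(s)\ne x_0e^{-Hs}$ for all $s\le L$.

\emph{Step 1:} The norm of $s\mapsto x_0e^{-Hs}$ in $\|\cdot\|_{1,[0,L]}$ is
bounded in $L$. Keeping only the constraint on $[0,L]$ and applying
\eqref{e:CMnorm} and Lemma~\ref{l:CM}(1), we get
$S_T(t)\le e^{-\theta_d(T)L+o(L)}$.

\emph{Step 2:} Let $I=[-\sqrt L,L]$, and let $F_L$ be the set of paths $z$ with
$z(s)\ne x_0e^{-Hs}$ on $I$. By Gaussian tail bounds on unit intervals, the
probability that $Z_T(s)=x_0e^{-Hs}$ for some $s\le-\sqrt L$ is at most
$C\exp(-ce^{2H\sqrt L})$. This is negligible. In view of Lemma~\ref{l:comp} and
$\theta^R\to\theta_d(T)$, it remains to prove, for fixed $R$ and $\e>0$, that
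$Z=Z_T^R$ satisfies
\begin{equation}\label{e:glue}
\P\{Z\in F_L\}\ge e^{-(1+\e)\theta^RL+o(L)}.
\end{equation}

\emph{Step 3:} Let $n=\lfloor\e L/R\rfloor$. The product of the ratios
$p^R(L+kR)/p^R(L+(k-1)R)$ over $1\le k\le n$ is $e^{-\theta^RnR+o(L)}$. Hence, for
large $L$, there is $L'\in[L,(1+\e)L]$ such that
\[
p^R(L')\ge e^{-(\theta^R+1)R}\,p^R(L'-R).
\]
Set $\tau=L^{-1/2}$ and $u=L^{1/8}$, and define
\[
\mathsf G=\Big\{\sup_{[-\tau,0]}|Z-Z(0)|<\tfrac12|Z(0)|,\
\sup_{[-\sqrt L,0]}|Z|<u\Big\},\qquad\mathsf E=\{0\notin Z[0,L']\}.
\]
Then $\P(\mathsf G^c)\to0$, and $\mathsf G$ is independent of the restriction of
$Z$ to $[R,\infty)$. Consequently, for large $L$,
\[
\P(\mathsf G^c\cap\mathsf E)\le\P(\mathsf G^c)\,p^R(L'-R)\le\tfrac12p^R(L').
\]
Let $\be=-x_0/|x_0|$. The event $\mathsf G\cap\mathsf E$ is invariant under
orthogonal transformations of $\R^d$. Therefore
$\mathsf G^*=\mathsf G\cap\mathsf E\cap\{\be\cdot Z(0)\ge\frac12|Z(0)|\}$ has
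probability at least $c\,p^R(L')$.

Let $\psi$ be the piecewise linear function equal to $1$ on $(-\infty,-\tau]$ and
to $0$ on $[0,\infty)$, and put
\[
\phi(s)=\be\,\big[u\psi(s)-|x_0|e^{-Hs}(1-\psi(s))\big].
\]
Then
\[
Z(s)+\phi(s)-x_0e^{-Hs}=Z(s)+\be\,\psi(s)\big(u+|x_0|e^{-Hs}\big).
\]
On $\mathsf G^*$, the right side is nonzero on $[0,L]$, and it has positive scalar
product with $\be$ on $[-\sqrt L,0]$. Thus $Z+\phi\in F_L$ on $\mathsf G^*$. Since
$\|\phi\|_{1,I}^2=O(L^{3/4})$, \eqref{e:CMnorm} and Lemma~\ref{l:CM}(1) give
\eqref{e:glue}.
\end{proof}

At $T=1$, stationarity of increments determines the exponent. The argument is an
analogue of Molchan's \cite{Molchan}, with the volume of the range in place of the
maximum.

\begin{proposition}\label{p:stat}
We have $\theta_d(1)=1-Hd$.
\end{proposition}

\begin{proof}
Write $B=X_1$ and $\theta=\theta_d(1)$. Since $Hd<1$, the process $B$ has a local
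time $\ell$ on $[0,1]$. Its local nondeterminism \cite{Pitt} gives, for every
$n\ge2$,
\[
\E\int_{\R^d}\ell(x)^n\ud x\le C_n\int_{0<t_1<\dots<t_n<1}
\prod_{i=1}^{n-1}(t_{i+1}-t_i)^{-Hd}\,\ud t<\infty.
\]
In particular, $\E\Vol B[0,t]=ct^{Hd}$ with $c>0$. By stationarity of increments,
\[
D(t):=\E\Vol\big(B[0,2]\setminus B[2,t+2]\big)
=c\big[(t+2)^{Hd}-t^{Hd}\big]\asymp t^{Hd-1}\qquad(t\ge1).
\]
For $s\in[0,1]$ we have $[2,t+2]\subset[s+1,s+t+2]$. H\"older's inequality yields
\[
\P\{0\notin B[1,t+2]\}\le\E\int_0^1\one\{B(s)\notin B[2,t+2]\}\,\ud s
\le\Big(\E\int\ell^n\Big)^{1/n}D(t)^{1-1/n}.
\]
Hence $\theta\ge1-Hd$.

Conversely, let $0<\e<\min(\theta,1)$. By scaling, isotropy and
Proposition~\ref{p:target},
$\P\{x\notin B[0,t]\}\le C(t|x|^{-1/H})^{-(\theta-\e)}$ for all $t>0$ and
$x\ne0$. Translating the path by $-B(2)$, we obtain
\[
D(t)\le\int_{\R^d}\P\{x\in B[0,2]-B(2)\}^{\e}\,\P\{x\notin B[0,t]\}^{1-\e}\,\ud x
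\le Ct^{-(\theta-\e)(1-\e)},
\]
because the first factor has Gaussian decay in $x$. Hence $\theta\le1-Hd$.
\end{proof}

Propositions \ref{p:theta}--\ref{p:stat} together give the main result of this
section.

\begin{theorem}[Existence and continuity]\label{t:exist}
Let $0<H<1/2$ and $Hd<1$. There is a continuous function
$\theta_d:[0,\infty)\to(0,\infty)$, with $\theta_d(1)=1-Hd$, such that for all
$T\ge0$ and $x_0\ne0$,
\[
\lim_{t\to\infty}\frac{\log S_T(t)}{\log t}
=\lim_{t\to\infty}\frac{\log\P\{0\notin X_T[1,t]\}}{\log t}=-\theta_d(T).
\]
\end{theorem}

\begin{remark}[Relation of Theorem \ref{t:exist} to earlier work]\label{r:exist}\hfill
\begin{enumerate}[(1)]
\item The value $1-Hd$ is the one expected in the physics literature \cite{Lev},
and for $d=1$ it is the theorem of \cite{Molchan}. The point of
Theorem~\ref{t:exist} is the case $d\ge2$, $T\ne1$.
\item If $Hd\ge1$, points are polar for fBm \cite{DMX}. By \eqref{e:CMnorm}, all
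the processes $Z_T=Z_0+\sqrt T Z_\infty$ have the same null sets on compact
intervals. Thus $S_T\equiv1$ in that case.
\end{enumerate}
\end{remark}

\section{Strict monotonicity in dimension one}\label{s:mono}

In this section $d=1$. For a stationary process $Z$ with nonnegative correlation
function $A$, Lemma~\ref{l:slep} shows that
\begin{equation}\label{e:vartheta}
\vartheta(A):=-\lim_{L\to\infty}\frac1L\log\P\{Z>0\text{ on }[0,L]\}
=\inf_{L>0}\Big(-\frac1L\log\P\{Z>0\text{ on }[0,L]\}\Big).
\end{equation}
By symmetry and continuity of paths, $\theta_1(T)=\vartheta(\bar A_T)$.

The following strict form of Slepian's inequality is the main step. Its proof
adds to $Z$ a weak independent process with a long correlation length. The gain
from raising the mean of this process is proportional to that length, while the
loss due to its fluctuations is not.

\begin{proposition}\label{p:strict}
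Let $0\le A\le\tilde A$ be correlation functions of stationary processes. Assume
that $\vartheta(A)>0$, that $A$ has a spectral density at least $cw$, and that for
every $R\ge1$ there is $c_R>0$ with
\begin{equation}\label{e:gap}
\tilde A(s)-A(s)\ge c_R\,(1-A(s))\qquad\text{for }|s|\le R.
\end{equation}
Then $\vartheta(\tilde A)<\vartheta(A)$.
\end{proposition}

\begin{proof}
Let $Z$ have correlation $A$, and write $\vartheta=\vartheta(A)$. For a function
or constant $\phi$, put
\[
\Psi(\phi)=\log\P\{Z+\phi>0\text{ on }[0,L]\},\qquad L\ge1.
\]

\emph{Step 1:} Fix $k\in C_c^\infty(-\frac12,\frac12)$ with $k\ge0$ and
$\int k^2=1$, and put $\beta=(\int k)^2$. Let $W$ be a white noise on $\R$,
independent of $Z$. For $R\ge1$, define
\[
\xi(s)=R^{-1/2}\int k\big((s-r)/R\big)\,W(\ud r).
\]
Its correlation function $K_R$ is at most $1$ and vanishes outside $[-R,R]$. The
correlation function of $Z+\sqrt\e\,\xi$ is $A+\frac{\e}{1+\e}(K_R-A)$. By
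\eqref{e:gap} and $0\le A\le\tilde A$, it is at most $\tilde A$ when $\e\le c_R$.
For such $\e$, Lemma~\ref{l:slep} gives
\begin{equation}\label{e:st1}
\vartheta(\tilde A)\le-\limsup_{L\to\infty}\frac1L\log\E\,e^{\Psi(\sqrt\e\,\xi)}.
\end{equation}

\emph{Step 2:} Let $u>0$. Adding the drift
$g=u(\e R\beta)^{-1/2}\one_{[-R,L+R]}$ to $W$ raises $\sqrt\e\,\xi$ by $u$ on
$[0,L]$. The Cameron--Martin formula and Jensen's inequality give
\begin{equation}\label{e:st2}
\log\E\,e^{\Psi(\sqrt\e\,\xi)}
=\log\E\,e^{\Psi(u+\sqrt\e\,\xi)-W(g)-\|g\|_2^2/2}
\ge\E\,\Psi(u+\sqrt\e\,\xi)-\frac{u^2(L+2R)}{2\e R\beta}.
\end{equation}
Next, apply the Cameron--Martin formula to $Z$, and use Jensen's inequality under
the law of $Z$ conditioned on $\{Z+u>0\text{ on }[0,L]\}$. For deterministic
$\phi$, the terms linear in $\phi$ cancel when we average over $\pm\phi$. We get
\[
\tfrac12\big[\Psi(u+\phi)+\Psi(u-\phi)\big]\ge\Psi(u)-\tfrac12\|\phi\|_{Z,[0,L]}^2.
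\]
The law of $\xi$ is symmetric. By \eqref{e:CMnorm} (with $\kappa$ replaced by
$c$), we have $\E\|\xi\|_{Z,[0,L]}^2\le C_1L$, where $C_1$ does not depend on
$R\ge1$. Therefore
\begin{equation}\label{e:st3}
\E\,\Psi(u+\sqrt\e\,\xi)\ge\Psi(u)-\tfrac12C_1\e L.
\end{equation}

\emph{Step 3:} Choose $u_0>0$ with $\P\{Z>-u_0\text{ on }[0,1]\}\ge e^{-\vartheta/2}$.
By Lemma~\ref{l:slep}, $\Psi(u_0)\ge-\vartheta(L+1)/2$, and $u\mapsto\Psi(u)$ is
concave. Since $\Psi(0)=-\vartheta L+o(L)$, it follows that
\begin{equation}\label{e:st4}
\Psi(u)\ge-(\vartheta-mu)L+o(L)\quad\text{for }0\le u\le u_0,
\qquad\text{where }m=\frac{\vartheta}{2u_0}>0.
\end{equation}
Combining \eqref{e:st1}--\eqref{e:st4}, we obtain
\[
\vartheta(\tilde A)\le\vartheta-mu+\frac{C_1\e}{2}+\frac{u^2}{2\e R\beta}.
\]
Fix $R$ with $m^2\beta R\ge C_1+2$. Then take $\e\in(0,c_R]$ so small that
$u:=m\beta R\e\le u_0$. With these choices,
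$\vartheta(\tilde A)\le\vartheta-\e$.
\end{proof}

We can now describe the exponent in dimension one.

\begin{theorem}[Dimension one]\label{t:mono}
Let $0<H<1/2$. The function $\theta_1$ is strictly decreasing on $[0,\infty)$, and
\[
\lim_{T\to\infty}\theta_1(T)=\vartheta(\bar A_\infty)>0.
\]
In particular, $\theta_1(T)>1-H$ for $T<1$, and $\theta_1(T)<1-H$ for $T>1$.
\end{theorem}

\begin{proof}
Write $\bar A_T=\bar A_0+\lambda(T)(\bar A_\infty-\bar A_0)$, where
$\lambda(T)=TA_\infty(0)/A_T(0)$ is strictly increasing. By Lemma~\ref{l:cov}, the
continuous function $\bar A_\infty-\bar A_0$ is positive away from zero. Near zero
it is of order $|s|^{2H}$, as is $1-\bar A_T$ for fixed $T$. Hence \eqref{e:gap}
holds with $A=\bar A_T$ and $\tilde A=\bar A_{T'}$ whenever $T<T'$. The remaining
hypotheses of Proposition~\ref{p:strict} follow from Lemma~\ref{l:cov} and
Theorem~\ref{t:exist}. This proves strict monotonicity. The comparison with $1-H$
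follows from $\theta_1(1)=1-H$.

Slepian's inequality gives $\theta_1(T)\ge\vartheta(\bar A_\infty)$. On the other
hand, $Z_\infty+T^{-1/2}Z_0\to Z_\infty$ uniformly on $[0,L]$. By
\eqref{e:vartheta} and Fatou's lemma,
\[
\limsup_{T\to\infty}\theta_1(T)\le-L^{-1}\log\P\{Z_\infty>0\text{ on }[0,L]\}.
\]
Letting $L\to\infty$ identifies the limit.

To see that it is positive, choose $r>0$ with
$2\sum_{j\ge1}\bar A_\infty(jr)\le\frac12$. The covariance matrix of
$(Z_\infty(jr)/a)_{1\le j\le n}$ has its spectrum in $[\frac12,\frac32]$. The
density of this vector is thus at most $\pi^{-n/2}e^{-|x|^2/3}$, whose integral
over an orthant is $(\sqrt3/2)^n$. Hence
$\vartheta(\bar A_\infty)\ge r^{-1}\log(2/\sqrt3)$.
\end{proof}

\begin{remark}[Relation of Theorem \ref{t:mono} to earlier work]
The case $T=0$ makes the inequality of Krug \emph{et al.} \cite{Krug} strict for
every $\alpha>1$. The process $X_2$ is the sub-fractional Brownian motion, so its
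persistence exponent is strictly less than $1-H$ when $H<1/2$.
\end{remark}

\section{High temperature asymptotics}\label{s:high}

In this section $d\ge2$ and $T\ge2$. Let $B$ be an fBm independent of $Y$, and put
\[
\delta=(T-1)^{-1/2},\qquad\rho=\delta^{1/(1-H)}.
\]
By \eqref{e:cov}, $\delta X_T$ has the law of $X:=Y+\delta B$. Since
$\delta\rho^H=\rho$, the increments of the smooth term and of the rough term are
comparable on the time scale $\rho$. We first find the probability of a hit on
this scale, then bound the probability of two hits, and finally pass to long
intervals. The first two steps follow the pattern of Pickands' double sum method
\cite{Pick}.

For $v\in\R^d$, define
\[
V(v,M)=\E\Vol\{sv+B(s):0\le s\le M\}.
\]
This function is subadditive in $M$, so $V(v)=\lim_{M\to\infty}V(v,M)/M$ exists.
Rescaling time by $|v|^{-1/(1-H)}$ and using isotropy, we obtain, for $v\ne0$,
\begin{equation}\label{e:V}
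V(v)=\mathcal V_{H,d}\,|v|^\gamma,\qquad\gamma=\frac{1-Hd}{1-H},
\end{equation}
where $\mathcal V_{H,d}=V(\be)$ for any unit vector $\be$. Let $\mathcal N$ be a
standard normal vector in $\R^d$. With $a,b$ as in \eqref{e:ab}, put
\[
\Phi(M)=(2\pi a^2)^{-d/2}\,\E\,V(b\mathcal N,M).
\]
The function $\Phi$ is nondecreasing and subadditive, and $\Phi(0+)=0$. It is
therefore continuous. Since $V(v,1)\le C(1+|v|)^d$, dominated convergence gives
\begin{equation}\label{e:K}
\lim_{M\to\infty}\frac{\Phi(M)}{M}=K_{H,d}
:=\frac{(2b^2)^{\gamma/2}}{(2\pi a^2)^{d/2}}\,
\frac{\Gamma((d+\gamma)/2)}{\Gamma(d/2)}\,\mathcal V_{H,d}.
\end{equation}

\begin{lemma}\label{l:one}
For every $M>0$, we have $\rho^{-d}q(M\rho)\to\Phi(M)$ as $T\to\infty$.
\end{lemma}

\begin{proof}
Note that $q(M\rho)=\P\{0\in X[1,e^{M\rho}]\}$. Since $\Phi$ is continuous, it
suffices to treat the interval $[1,1+M\rho]$. Assume $M\rho\le1$.

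\emph{Step 1:} Write $Y(t)=r(t)\zeta+\tilde Y(t)$, where $\zeta=Y(1)$, the function
$r$ is deterministic, and $\tilde Y$ is independent of $\zeta$. Then $r$ and
$\tilde Y$ are smooth on $(0,\infty)$, with $r(1)=1$ and $\tilde Y(1)=0$. By
Lemma~\ref{l:cov}(2), $\zeta$ has the $N(0,a^2I)$ density $\varphi$, and
$v:=\tilde Y'(1)=Z_\infty'(0)$ has the law of $b\mathcal N$. The process
\[
\tilde B(s)=\rho^{-H}\big(B(1+\rho s)-B(1)\big),\qquad0\le s\le M,
\]
is an fBm. Substituting $\zeta=\rho x-\delta B(1)$, we have
$\rho^{-1}X(1+\rho s)=x+\tilde B(s)+g_{\rho,B(1)}(s)$, where
\[
g_{\rho,y}(s)=\rho^{-1}\Big[\big(r(1+\rho s)-1\big)(\rho x-\delta y)
+\tilde Y(1+\rho s)\Big].
\]
Integrating over $\zeta$ first gives
\begin{equation}\label{e:int}
\frac{\P\{0\in X[1,1+M\rho]\}}{\rho^d}
=\int_{\R^d}\E\Big[\varphi\big(\rho x-\delta B(1)\big)\,
\one\big\{-x\in(\tilde B+g_{\rho,B(1)})[0,M]\big\}\Big]\ud x.
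\end{equation}
For small $\rho$, the event in \eqref{e:int} implies
\[
|x|\le C_M\Big(\sup_{[0,M]}|\tilde B|+|B(1)|+\sup_{[1,2]}|\tilde Y'|\Big).
\]
Hence the integrand is at most $Ce^{-c|x|^2}$, uniformly in small $\rho$.

\emph{Step 2:} Fix $x$ and $\tilde Y$, and let $g(s)=sv$. For every $y$, we have
$g_{\rho,y}(0)=0$ and $g_{\rho,y}\to g$ in $C^1[0,M]$. Let $F$ be the set of
continuous paths on $[0,M]$ that hit $-x$, and put
$F_{\rho,y}=(F-g_{\rho,y})\mathbin\triangle(F-g)$. By parts (2) and (3) of
Lemma~\ref{l:CM}, $\P\{\tilde B\in F_{\rho,y}\}\to0$ for each $y$.

We must replace $y$ by $B(1)$. Take $\phi\in C^1[0,2]$ with $\phi(0)=0$ and
$\phi=1$ on $[1,2]$. By Lemma~\ref{l:CM}(3), there is a variable $G$ in the
Gaussian space of the first coordinate $B_1$ with $\E[GB_1(t)]=\phi(t)$ on
$[0,2]$. It is orthogonal to the increments of $B_1$ on $[1,2]$, and
$\E[GB_1(1)]=1$. Thus the conditional variance of $B_1(1)$ given those increments
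is at least $1/\E G^2$. It follows that the conditional density of $B(1)$ given
$\tilde B$ is bounded, uniformly in $\rho$. For every $n$,
\[
\P\{\tilde B\in F_{\rho,B(1)}\}
\le\P\{|B(1)|>n\}+C\int_{|y|\le n}\P\{\tilde B\in F_{\rho,y}\}\,\ud y.
\]
So the left side tends to zero.

Consequently, the integrand in \eqref{e:int} converges to
$\varphi(0)\,\P\{-x\in(\tilde B+g)[0,M]\}$. The integral of this limit is
$\Phi(M)$, and Step 1 justifies dominated convergence.
\end{proof}

From now on, we take
\begin{equation}\label{e:R}
R=\frac{2(d+1)}{H}\log T,\qquad\text{so that}\qquad
\eta(T,R)\le CT^{-d}=o(\rho^{d-1}).
\end{equation}
Let $\mathsf F_k$ be the event that $Z_T^R$ hits zero during $[k\rho,(k+1)\rho]$.

\begin{lemma}\label{l:two}
There are $k_0$ and $C$ such that, for all large $T$ and all $k\ge k_0$,
\[
\P(\mathsf F_0\cap\mathsf F_k)\le C\rho^{2d}\min(k\rho,1)^{-d}.
\]
\end{lemma}

\begin{proof}
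Let $Z=Z_T^R/\sqrt{A_T(0)}$, $U=(Z(0),Z(k\rho))$ and $\sigma=\min(k\rho,1)$. Since
$0\le A_T^R\le A_T$, Lemma~\ref{l:cov}(4) shows that the covariance matrix of each
coordinate pair of $U$ has one eigenvalue at least $1$ and the other at least
$c\sigma^2$. Thus the density of $U$ is at most $C\sigma^{-d}$. The same lemma
gives
\begin{equation}\label{e:incr}
\E|Z(t)-Z(s)|^2\le C\rho^2\big(|t-s|/\rho\big)^{2H}\qquad\text{for }|t-s|\le\rho.
\end{equation}

For $j\in\{0,k\}$ and $0\le s\le\rho$, decompose $Z(j\rho+s)-Z(j\rho)$ into its
conditional expectation given $U$ and a residual independent of $U$. By
\eqref{e:incr} and the eigenvalue bound, the conditional expectation has norm at
most $C\rho\sigma^{-1}|U|$. This is at most $|U|/4$ when $k_0$ and $T$ are large.
Let $O_j$ be the supremum over $s$ of the norm of the residual. The residuals also
satisfy \eqref{e:incr}, so chaining gives $\E O_j^{2d}\le C\rho^{2d}$.

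On $\mathsf F_0\cap\mathsf F_k$ we have $|Z(j\rho)|\le|U|/4+O_j$ for $j=0,k$, and
hence $|U|\le2(O_0+O_k)$. By independence, this has probability at most
$C\sigma^{-d}\,\E(O_0+O_k)^{2d}$.
\end{proof}

These two estimates determine the main result of this section.

\begin{theorem}[Dimensions two and higher]\label{t:high}
Let $d\ge2$ and $0<H<1/d$. The constant $K_{H,d}$ in \eqref{e:K} is positive and
finite, and
\[
\lim_{T\to\infty}T^{\frac{d-1}{2-2H}}\,\theta_d(T)=K_{H,d}.
\]
In particular, $\theta_d$ takes every value in $(0,1-Hd]$.
\end{theorem}

\begin{proof}
Write $K=K_{H,d}$. It is finite because $K\le\Phi(1)$.

\emph{Step 1:} A union bound gives $q(1)\le\lceil1/(M\rho)\rceil\,q(M\rho)$. Apply
Lemma~\ref{l:one} and then let $M\to\infty$, to obtain
\begin{equation}\label{e:qup}
\limsup_{T\to\infty}\rho^{1-d}q(1)\le K.
\end{equation}
The integral in Lemma~\ref{l:hit} is at most
\[
C\delta^{-d}\int_0^\rho s^{-Hd}\,\ud s+\int_\rho^1s^{-d}\,\ud s\le C\rho^{1-d}.
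\]
Thus $q(1)\ge c\rho^{d-1}$, and \eqref{e:qup} shows that $K>0$.

\emph{Step 2:} The events $\{0\in Z_T^R[i,i+1]\}$, $i\ge0$, have probability
$q(1)$. Each is independent of the family formed by all but at most $2R+2$ of the
others. By \eqref{e:R} and \eqref{e:qup}, $Rq(1)\to0$. For fixed $\e>0$ and large
$T$, Lemma~\ref{l:LLL} therefore applies with $x=(1+\e)q(1)$. It gives
$p^R(n)\ge(1-x)^n$ for all $n$. Hence
\begin{equation}\label{e:up}
\limsup_{T\to\infty}\rho^{1-d}\theta^R\le K.
\end{equation}

\emph{Step 3:} Let $L=R^2$ and $n=\lfloor L/\rho\rfloor$, and fix an integer
$M\ge k_0$. The events $\mathsf F_i\setminus\bigcup_{i<j<n}\mathsf F_j$, for
$0\le i<n$, are disjoint. By stationarity, for large $T$ each has probability at
least
\[
\P\Big(\mathsf F_0\setminus\bigcup_{j=1}^M\mathsf F_j\Big)
-\sum_{M<k\le n}\P(\mathsf F_0\cap\mathsf F_k)
\ge q((M+1)\rho)-q(M\rho)-C\rho^d\big(M^{1-d}+L\rho^{d-1}\big).
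\]
Here we used Lemma~\ref{l:two} and $d\ge2$. Summing over $i$ bounds $q^R(L)$ from
below. Since $L\rho^{d-1}\to0$ and $R/L\to0$, \eqref{e:sup} and Lemma~\ref{l:one}
give
\[
\liminf_{T\to\infty}\rho^{1-d}\theta^R\ge\Phi(M+1)-\Phi(M)-CM^{1-d}.
\]
By \eqref{e:K}, $\limsup_{M\to\infty}[\Phi(M+1)-\Phi(M)]\ge K$ along the integers.
Together with \eqref{e:up}, this proves $\theta^R\sim K\rho^{d-1}$.

\emph{Step 4:} By \eqref{e:approx} and \eqref{e:R},
$\sqrt{\theta_d(T)}=\sqrt{\theta^R}+o(\rho^{(d-1)/2})$. Since
$\rho\sim T^{-1/(2-2H)}$, the asymptotic formula follows. The last assertion
follows from the continuity of $\theta_d$ and from $\theta_d(1)=1-Hd$.
\end{proof}

\begin{remark}[Relation of Theorem \ref{t:high} to earlier work]
Theorem~\ref{t:high} proves, for $d\ge2$, the dependence on $T$ predicted in
\cite{Lev}. For the Rouse polymer ($H=1/4$), the exponent decays like $T^{-2/3}$
in the plane and like $T^{-4/3}$ in space. By Theorem~\ref{t:mono}, there is no
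decay to zero on the line. The reason is that the smooth limit $Y$ still crosses
zero when $d=1$, whereas it misses points when $d\ge2$.
\end{remark}

\begin{remark}[What remains open]
We have not proved that $\theta_d$ is monotone when $d\ge2$. We also do not
determine the rate of convergence in Theorem~\ref{t:mono}, and we have no closed
form for $\mathcal V_{H,d}$ or for $\theta_d(T)$ at $T\ne1$.
\end{remark}

\appendix
\section{Some auxiliary results}\label{s:app}

Background on Cameron--Martin spaces and Gaussian concentration can be found in
\cite{Lif}. Part (1) of the first lemma is a form of the shift inequality in
\cite{AD}.

\begin{lemma}\label{l:CM}
Let $Z$ be a continuous centered Gaussian process on a compact interval, with
Cameron--Martin norm $\|\cdot\|$, and let $F$ be a Borel set of paths.
\begin{enumerate}[(1)]
\item If $\P\{Z\in F\}>0$ and $\|\phi\|<\infty$, then
$|\Lambda(Z+\phi\in F)-\Lambda(Z\in F)|\le\|\phi\|$.
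\item If $g_n\to g$ in the Cameron--Martin space, then
$\P\{Z\in(F-g_n)\mathbin\triangle(F-g)\}\to0$.
\item If $Z$ is an fBm on $[0,M]$ with $H<1/2$, then
$\|g\|\le C_M\sup|g'|$ for all $g\in C^1[0,M]$ with $g(0)=0$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) Put $\lambda=\Lambda(Z\in F)$. The Cameron--Martin formula and H\"older's
inequality give, for $r>1$,
\[
\P\{Z+\phi\in F\}\le\exp\Big(-\frac{\lambda^2}{2}\Big(1-\frac1r\Big)
+\frac{(r-1)\|\phi\|^2}{2}\Big).
\]
If $\lambda>\|\phi\|>0$, the choice $r=\lambda/\|\phi\|$ yields
$\Lambda(Z+\phi\in F)\ge\lambda-\|\phi\|$. This bound is trivial otherwise.
Applying it to the set $F-\phi$ and the shift $-\phi$ gives the other inequality.

(2) Choose a bounded continuous functional $G$ with
$\E|(\one_F-G)(Z)|^2<\e^2$. By the Cameron--Martin formula and the
Cauchy--Schwarz inequality, $\E|(\one_F-G)(Z+\phi)|\le\e\,e^{\|\phi\|^2/2}$ for
every $\phi$. Since $g_n\to g$ uniformly, $G(Z+g_n)\to G(Z+g)$ boundedly. Now let
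$\e\to0$.

(3) Extend $g$ to a compactly supported function on $\R$ with
$\|g\|_{1,\R}\le C_M\sup_{[0,M]}|g'|$. The harmonizable representation of fBm
gives $\|g\|^2\le C\int|\hat g|^2|\omega|^{2H+1}\ud\omega\le C\|g\|_{1,\R}^2$.
\end{proof}

\begin{lemma}[Gaussian concentration]\label{l:conc}
Let $\xi$ be a centered Gaussian vector in a separable Hilbert space. Suppose that
$\E\langle\xi,\psi\rangle^2\le\sigma^2$ for all unit vectors $\psi$. Then
$\P\{\|\xi\|>\E\|\xi\|+\sigma u\}\le e^{-u^2/2}$ for $u>0$.
\end{lemma}

The next lemma collects Slepian's inequality \cite{Slep}, its usual consequence
for nonnegative correlations, and the log-concavity of Gaussian measures
\cite{Bor}.

\begin{lemma}\label{l:slep}
Let $Z,\tilde Z$ be real stationary processes with unit variance and correlation
functions $A,\tilde A$. Put $P_Z(L,u)=\P\{Z+u>0\text{ on }[0,L]\}$.
\begin{enumerate}[(1)]
\item If $A\le\tilde A$, then $P_Z(L,u)\le P_{\tilde Z}(L,u)$.
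\item If $A\ge0$, then $P_Z(L+L',u)\ge P_Z(L,u)P_Z(L',u)$, and $P_Z(L,u)>0$ for
$u\ge0$.
\item The function $u\mapsto P_Z(L,u)$ is log-concave.
\end{enumerate}
\end{lemma}

The last lemma is the Lov\'asz local lemma; see \cite[Lemma 5.1.1]{AlonS}.

\begin{lemma}\label{l:LLL}
Let $\mathsf A_1,\dots,\mathsf A_n$ be events. Suppose that each is independent of
the $\sigma$-field generated by all but at most $D$ of the others. If $0<x<1$ and
$\P(\mathsf A_i)\le x(1-x)^D$ for all $i$, then
$\P(\bigcap_i\mathsf A_i^c)\ge(1-x)^n$.
\end{lemma}

\begin{thebibliography}{99}

\bibitem{AlonS} N.~Alon and J.~H. Spencer.
\newblock {\em The Probabilistic Method}. Wiley, fourth edition, 2016.

\bibitem{AD} F.~Aurzada and S.~Dereich.
\newblock Universality of the asymptotics of the one-sided exit problem for
integrated processes.
\newblock {\em Ann. Inst. Henri Poincar\'e Probab. Stat.}, 49:236--251, 2013.

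\bibitem{AS} F.~Aurzada and T.~Simon.
\newblock Persistence probabilities and exponents.
\newblock In {\em L\'evy Matters V}, Lecture Notes in Math. 2149, pages 183--224.
Springer, 2015.

\bibitem{Review} O.~B\'enichou, T.~Gu\'erin, N.~Levernier, and R.~Voituriez.
\newblock Target search kinetics for random walkers with memory.
\newblock arXiv:2401.16161, 2024.

\bibitem{Bor} C.~Borell.
\newblock Convex measures on locally convex spaces.
\newblock {\em Ark. Mat.}, 12:239--252, 1974.

\bibitem{BMS} A.~J. Bray, S.~N. Majumdar, and G.~Schehr.
\newblock Persistence and first-passage properties in nonequilibrium systems.
\newblock {\em Adv. Phys.}, 62:225--361, 2013.

\bibitem{DMX} R.~C. Dalang, C.~Mueller, and Y.~Xiao.
\newblock Polarity of points for Gaussian random fields.
\newblock {\em Ann. Probab.}, 45:4700--4751, 2017.

\bibitem{DM} A.~Dembo and S.~Mukherjee.
\newblock No zero-crossings for random polynomials and the heat equation.
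\newblock {\em Ann. Probab.}, 43:85--118, 2015.

\bibitem{FFM} N.~Feldheim, O.~Feldheim, and S.~Mukherjee.
\newblock Persistence and ball exponents for Gaussian stationary processes.
\newblock arXiv:2112.04820, 2021.

\bibitem{GSWX} Y.~Guo, J.~Song, R.~Wang, and Y.~Xiao.
\newblock Sample path properties and small ball probabilities for stochastic
fractional diffusion equations.
\newblock arXiv preprint, 2024.

\bibitem{Krug} J.~Krug, H.~Kallabis, S.~N. Majumdar, S.~J. Cornell, A.~J. Bray,
and C.~Sire.
\newblock Persistence exponents for fluctuating interfaces.
\newblock {\em Phys. Rev. E}, 56:2702--2712, 1997.

\bibitem{LN} P.~Lei and D.~Nualart.
\newblock A decomposition of the bifractional Brownian motion and some
applications.
\newblock {\em Statist. Probab. Lett.}, 79:619--624, 2009.

\bibitem{Lev} N.~Levernier, T.~V. Mendes, O.~B\'enichou, R.~Voituriez, and
T.~Gu\'erin.
\newblock Everlasting impact of initial perturbations on first-passage times of
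non-Markovian random walks.
\newblock {\em Nat. Commun.}, 13:5319, 2022. arXiv:2201.03441.

\bibitem{Lif} M.~Lifshits.
\newblock {\em Lectures on Gaussian Processes}. Springer, 2012.

\bibitem{Molchan} G.~M. Molchan.
\newblock Maximum of a fractional Brownian motion: probabilities of small values.
\newblock {\em Comm. Math. Phys.}, 205:97--111, 1999.

\bibitem{MT} C.~Mueller and R.~Tribe.
\newblock Hitting properties of a random string.
\newblock {\em Electron. J. Probab.}, 7, no.~10, 2002.

\bibitem{Pick} J.~Pickands III.
\newblock Upcrossing probabilities for stationary Gaussian processes.
\newblock {\em Trans. Amer. Math. Soc.}, 145:51--73, 1969.

\bibitem{Pitt} L.~D. Pitt.
\newblock Local times for Gaussian vector fields.
\newblock {\em Indiana Univ. Math. J.}, 27:309--330, 1978.

\bibitem{Slep} D.~Slepian.
\newblock The one-sided barrier problem for Gaussian noise.
\newblock {\em Bell System Tech. J.}, 41:463--501, 1962.

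\end{thebibliography}

\end{document}
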